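\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\quat}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Determining the exceptional matrix components of rational group algebras
by a Gram determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

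\begin{abstract}
Eisele, Kiefer and Van Gelder proved that only three imaginary quadratic fields
and three definite rational quaternion algebras $D$ give a simple component
$M_2(D)$ of the rational group algebra of a finite group. We give a short proof
which works with traces instead of the subgroup structure. Its main step is that
Hadamard's inequality bounds the discriminant of the quaternion algebra by $16$.
\end{abstract}

\begin{keyword}
Rational group algebras \sep Exceptional components \sep Quaternion algebras

\MSC[2020] 16S34 \sep 20C05 \sep 11R52
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $G$ be a finite group and let $\U(\Z G)$ be the group of units of its integral
group ring. Explicit generators for a subgroup of finite index in $\U(\Z G)$ were
found by Bass \cite{Bass} for cyclic groups, by Ritter and Sehgal \cite{RS} for
many nilpotent groups, and by Jespers and Leal \cite{JL} for a much wider class.
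One obstacle to these constructions is the presence in $\Q G$ of an
\emph{exceptional} matrix component. This is a simple component $M_2(D)$ in which
$D$ is $\Q$, an imaginary quadratic field, or a definite quaternion algebra with
center $\Q$.

The main result of Eisele, Kiefer and Van Gelder \cite[Theorems 3.1 and 3.5]{EKV}
says that, apart from $\Q$, the only possibilities for $D$ are
\begin{enumerate}
\item $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-3})$;
\item $\quat{-1,-1}{\Q}$, $\quat{-1,-3}{\Q}$ and $\quat{-2,-5}{\Q}$.
\end{enumerate}
Each of these has a norm Euclidean maximal order, and their description of
$\U(\Z G)$ up to commensurability rests on this fact. For later work on
exceptional components, see \cite{BCV,CJT}.

As is pointed out in \cite{BCV}, the list can also be extracted from the long
classifications of finite matrix groups by Banieqbal \cite{Ban} and Nebe
\cite{Nebe}. The proof in \cite{EKV} is the simplest earlier one that we know of.
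It treats the fields by a case distinction on the orders of group elements. For
quaternion algebras it first shows that the discriminant is $2$, $3$, $5$ or $30$,
and most of the work then goes into excluding $30$. That part uses Hall subgroups,
a case analysis of Sylow $2$-subgroups, the structure of Frobenius complements, the
non-solvable subgroups of $\GL(2,4)$, the central extensions of $A_5$, and the
Wedderburn decompositions of two particular group algebras.

In Theorems \ref{fields} and \ref{quaternions} we prove both results in full
without these tools. The fields are determined by the identity
$\tr(g)=\det(g)\overline{\tr(g)}$. For a quaternion algebra of discriminant $d$ we
take a basis of $M_2(D)$ consisting of group elements. Its Gram determinant is a
positive multiple of $d^8$, and it is at most $4^{16}$ because every group element
has squared length $4$. So $d\leq 16$, and the case $d=30$ never arises.

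The reduction to $d\in\{2,3,5,30\}$ follows the plan of \cite{EKV}. It relies on
the classical fact that ramified primes divide $|G|$, which we read off from the
same Gram matrix. Evaluating the trace form on a basis of group elements is a
device of Burnside \cite{Burnside}, and the divisibility by $d^8$ is a form of the
standard computation of the discriminant of a maximal order (see \cite{Reiner}).
Our contribution is to compare this divisibility with Hadamard's bound, an argument
we have not found in the literature. We do not revisit the computer enumeration of
groups in \cite[Theorem 3.7]{EKV} or the application to units in
\cite[Section 4]{EKV}.

\section{Preliminaries}

Everything in this section is textbook material.

\begin{definition}
A finite group $G$ \emph{spans} a $\Q$-algebra $A$ if $G\leq\U(A)$ and $G$ contains
a $\Q$-basis of $A$.
\end{definition}

If $e$ is a primitive central idempotent of $\Q G$, then the finite group $Ge$
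spans $\Q Ge$. Conversely, a simple algebra spanned by $G$ is a quotient of $\Q G$,
and hence one of its simple components. So we have to decide which algebras
$M_2(D)$ are spanned by a finite group.

We write $\quat{a,b}{\Q}$ for the quaternion algebra with generators $i,j$ and
relations $i^2=a$, $j^2=b$, $ij=-ji$. The reduced trace and norm of a quaternion
$x$ are $\trd(x)=x+\bar x$ and $\nrd(x)=x\bar x$.

\begin{definition}
A quaternion algebra $D$ with center $\Q$ is \emph{(totally) definite} if
$\R\otimes D$ is a division algebra, and \emph{ramified} at the prime $p$ if
$D_p=\Q_p\otimes D$ is a division algebra. Its \emph{discriminant} is the product
of the finitely many ramified primes.
\end{definition}

\begin{theorem}[{\cite[Chapitre III, Th\'eor\`eme 3.1]{Vig}}]\label{global}
The discriminant of a definite quaternion algebra with center $\Q$ has an odd
number of prime factors. Two such algebras with the same discriminant are
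isomorphic.
\end{theorem}

The algebras $\quat{-1,-1}{\Q}$, $\quat{-1,-3}{\Q}$ and $\quat{-2,-5}{\Q}$ have
discriminants $2$, $3$ and $5$. Indeed, only primes dividing $2ab$ can ramify in
$\quat{a,b}{\Q}$ when $a,b\in\Z$, so each of the three has exactly one ramified
prime. The second ramifies at $3$ because $-1$ is not a square modulo $3$, and the
third at $5$ because $-2$ is not a square modulo $5$.

\begin{proposition}[{\cite[Chapitre II, \S1]{Vig}}]\label{local}
Let $D_p$ be a quaternion division algebra with center $\Q_p$. Then
$\OO=\{x\in D_p:\nrd(x)\in\Z_p\}$ is a $\Z_p$-order all of whose one-sided ideals
are principal, and $P=\{x\in D_p:\nrd(x)\in p\Z_p\}$ is a two-sided ideal of $\OO$
with $\OO/P\cong\F_{p^2}$.
\end{proposition}

Both $\OO$ and $P$ are stable under $x\mapsto\bar x$, so
\begin{equation}\label{traces}
\trd(\OO)\subseteq\OO\cap\Q_p=\Z_p
\qquad\text{and}\qquad
\trd(P)\subseteq P\cap\Q_p=p\Z_p .
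\end{equation}

Finally, an irreducible complex character $\chi$ of $G$ satisfies the orthogonality
relation \cite[Theorem 2.13]{Isaacs}
\begin{equation}\label{orth}
\sum_{h\in G}\chi(gh^{-1})\chi(hk^{-1})=\frac{|G|}{\chi(1)}\,\chi(gk^{-1})
\qquad(g,k\in G).
\end{equation}

\section{Main results}

We treat the fields first and the quaternion algebras second. The two proofs are
independent of each other.

\begin{theorem}[{\cite[Theorem 3.1]{EKV}}]\label{fields}
Let $K$ be an imaginary quadratic field.
\begin{enumerate}
\item If $M_2(K)$ is a simple component of $\Q G$ for some finite group $G$, then
$K$ is $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$.
\item Every finite subgroup of $\GL_2(K)$ has order of the form $2^a3^b$ and is
solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
View $K$ inside $\C$. Then $K\cap\R=\Q$, and a root of unity in $K$ has order
$1$, $2$, $3$, $4$ or $6$. Let $g\in\GL_2(K)$ have finite order, trace $t$ and
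determinant $\delta$. Its eigenvalues $\lambda,\mu$ are roots of unity. Hence
$\delta$ is a root of unity in $K$, $t$ is an algebraic integer with $|t|\leq2$, and
\begin{equation}\label{key}
t=\lambda\mu\,(\lambda^{-1}+\mu^{-1})=\delta\,\bar t .
\end{equation}

1. We may assume that $G$ spans $M_2(K)$. Then some $g\in G$ has trace $t\notin\Q$.
As $t$ is not real, \eqref{key} gives $\delta\neq1$. If $\delta$ has order $3$, $4$
or $6$, then $K=\Q(\delta)$ is in the list. If $\delta=-1$, then $t^2=-|t|^2$ is a
rational algebraic integer. Thus $t^2\in\{-1,-2,-3,-4\}$, and $K=\Q(t)$ is in the
list.

2. Suppose that $g$ has prime order $p\geq5$. Then $\delta^p=1$ forces $\delta=1$,
so $t\in\Q$ by \eqref{key}. Now a primitive $p$-th root of unity is a zero of
$T^2-tT+1\in\Q[T]$, although it has degree $p-1\geq4$ over $\Q$. So there is no
such $g$, and the order of a finite subgroup is of the form $2^a3^b$. As in
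\cite{EKV}, solvability follows from Burnside's theorem that groups of order
$p^aq^b$, with $p$ and $q$ prime, are solvable \cite[Theorem 3.10]{Isaacs}.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{EKV}}]\label{quaternions}
Let $D$ be a definite quaternion algebra with center $\Q$. If $M_2(D)$ is a simple
component of $\Q G$ for some finite group $G$, then $D$ is isomorphic to
$\quat{-1,-1}{\Q}$, $\quat{-1,-3}{\Q}$ or $\quat{-2,-5}{\Q}$.
\end{theorem}

\begin{proof}
We may assume that $G$ spans $M_2(D)$. Let $d$ be the discriminant of $D$. Since
$G$ is finite, we can identify $\C\otimes M_2(D)$ with $M_4(\C)$ in such a way that
$G$ consists of unitary matrices. The matrix trace restricts on $M_2(D)$ to the
reduced trace
$$\chi(x)=\trd(x_{11})+\trd(x_{22}).$$
As $G$ contains a $\C$-basis of $M_4(\C)$, the restriction of $\chi$ to $G$ is an
irreducible character of degree $4$. Its values are rational, hence integers. We
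study the integer matrix
$$X=\bigl(\chi(gh^{-1})\bigr)_{g,h\in G},$$
which is the Gram matrix of $G$ for the inner product $\tr(xy^*)$ on $M_4(\C)$.

\medskip\noindent
\emph{Step 1: every $16\times16$ minor of $X$ is divisible by $d^8$.}
Let $p$ be a prime dividing $d$, and take $\OO$ and $P$ as in Proposition
\ref{local}. The $G$-stable right $\OO$-lattice $\sum_{g\in G}g\,\OO^2$ in $D_p^2$
is free of rank $2$, because $\OO$ is a principal ideal domain. After a conjugation
in $M_2(D_p)$, which preserves reduced traces, we therefore have
$G\subseteq M_2(\OO)$. By \eqref{traces}, the rule
$x\mapsto\bigl(\chi(xh^{-1})\bmod p\bigr)_{h\in G}$ induces an $\F_p$-linear map
$$M_2(\OO/P)\longrightarrow\F_p^{\,G}.$$
Its domain has dimension $8$, and its image contains every row of $X$ modulo $p$.
So a $16\times16$ submatrix of $X$ has rank at most $8$ modulo $p$. At least $8$
diagonal entries of its Smith normal form are then divisible by $p$, and $p^8$
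divides its determinant. Since $d$ is square-free, the claim follows.

\medskip\noindent
\emph{Step 2: $d\leq16$.}
Choose $16$ elements of $G$ which form a basis of $M_4(\C)$. Their Gram matrix $Y$
is a positive definite submatrix of $X$ with all diagonal entries equal to $4$. Its
eigenvalues are positive with arithmetic mean $4$, so $0<\det Y\leq4^{16}$ (this is
Hadamard's bound). By Step 1,
$$d^8\leq\det Y\leq4^{16}=16^8 .$$

\medskip\noindent
\emph{Step 3: $d$ divides $30$.}
The Gram matrix $X$ is symmetric of rank $16$, and $X^2=\frac{|G|}{4}X$ by
\eqref{orth}. So it has exactly $16$ non-zero eigenvalues, all equal to $|G|/4$.
The sum of its principal $16\times16$ minors is the $16$th elementary symmetric
function of the eigenvalues, which is $(|G|/4)^{16}$. By Step 1, every prime $p$
dividing $d$ therefore divides $|G|$. Take $g\in G$ of order $p$. Its reduced
characteristic polynomial is rational of degree $4$ and vanishes at a primitive
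$p$-th root of unity. Hence $p-1\leq4$.

\medskip
By Theorem \ref{global} the number of prime factors of $d$ is odd. Step 3 now gives
$d\in\{2,3,5,30\}$, and Step 2 removes $30$. By Theorem \ref{global} again, $D$ is
one of the three algebras in the statement.
\end{proof}

\begin{remark}
Steps 1 and 2 do not use that $D$ is definite, and they apply to $M_n(D)$ once the
numbers $4$, $8$, $16$ for the degree, the rank and the dimension are replaced by
$2n$, $2n^2$, $4n^2$. They then give $d^{2n^2}\leq(2n)^{4n^2}$. So if $D$ is any
quaternion division algebra with center $\Q$ and $M_n(D)$ is a simple component of
some $\Q G$, then the discriminant of $D$ is at most $4n^2$.
\end{remark}

\section{Examples}

Neither list can be shortened. The groups which show this already appear in the
table belonging to \cite[Theorem 3.7]{EKV}, and we check them here by hand. Nothing
in this section is needed for the proofs above.

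\subsection{Monomial groups}

Suppose that a finite group $H$ spans $D$ and contains $-1$. Let $G$ be the finite
group of monomial $2\times2$-matrices whose non-zero entries lie in $H$. The
$\Q$-span of $G$ contains
$\operatorname{diag}(h,1)+\operatorname{diag}(h,-1)=\operatorname{diag}(2h,0)$ for
all $h\in H$, and it is closed under swapping rows and under swapping columns. So
$G$ spans $M_2(D)$. This covers
$$D=\Q,\quad\Q(\sqrt{-1}),\quad\Q(\sqrt{-3}),\quad
\quat{-1,-1}{\Q},\quad\quat{-1,-3}{\Q},$$
with $H=\langle-1\rangle$, $\langle\zeta_4\rangle$, $\langle\zeta_6\rangle$,
$\langle i,j\rangle$ and $\langle i,\frac{1+j}{2}\rangle$, of orders $2$, $4$, $6$,
$8$ and $12$ respectively. Here $\zeta_m$ denotes a primitive $m$-th root of unity.

\subsection{Two cyclic algebras}

The field $K=\Q(\sqrt{-2})$ is the fixed field of the automorphism
$\sigma\colon\zeta_8\mapsto\zeta_8^3$ of $\Q(\zeta_8)$. Multiplication by $\zeta_8$
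and $\sigma$ generate a group of order $16$, which spans
$\operatorname{End}_K(\Q(\zeta_8))\cong M_2(K)$.

For the remaining case, consider the cyclic algebra
$$A=\bigoplus_{k=0}^{3}\Q(\zeta_5)u^k,\qquad u\zeta_5u^{-1}=\zeta_5^2,\qquad u^4=-1.$$
It is central simple of degree $4$ over $\Q$, and it is spanned by the group
$\langle\zeta_5,u\rangle$ of order $40$. It splits at each prime $p\neq5$, since $p$
is unramified in $\Q(\zeta_5)$ and $-1$ is a unit. It does not split over $\R$,
since $-1$ is not a norm from $\C$. The local invariants of a central simple
$\Q$-algebra add up to zero and determine its Brauer class \cite[\S32]{Reiner}.
Hence $A$ has invariant $\frac12$ at $5$ and at $\infty$ and invariant $0$
elsewhere, so $A\cong M_2\bigl(\quat{-2,-5}{\Q}\bigr)$.

\end{document}
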